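\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\chr}{char}
\title{Existence of a multiplicative basis for a finitely represented bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS} constructed multiplicative bases for representation-finite algebras. Roiter and Sergeichuk \cite{RS} constructed them for finitely spaced modules over an aggregate, that is, for matrix problems of finite type in which the transformations on one side are arbitrary. Both settings are special cases of the problem defined by a bimodule over two aggregates, where the transformations on both sides are restricted. The closest further result known to us is \cite{BGO}, which gives quasi multiplicative bases for a class of one-sided bimodule problems under additional structure and triangularity conditions. We extend the theorem of \cite{RS} to all bimodules of finite type in characteristic different from 2, 3 and 5, and show that this extension fails in characteristic 2. The ground field $k$ is algebraically closed.

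We begin with the definitions (compare \cite{RS,GR}).

An {\it aggregate} is a $k$-linear category with finite-dimensional morphism spaces, finite direct sums and split idempotents. Let $\A$ and $\B$ be aggregates with finitely many indecomposables up to isomorphism. Their chosen representatives are denoted by $a,a',\dots$ and $b,b',\dots$ respectively.

A {\it bimodule} is a bilinear functor $M:\B^{\rm op}\times\A\to{\rm mod}\,k$. A {\it matrix} on $M$ is a triple $(Y,h,X)$ with $h\in M(Y,X)$. A morphism $(Y,h,X)\to(Y',h',X')$ is a pair $\varphi:Y\to Y'$, $\xi:X\to X'$ with $\xi h=h'\varphi$. The bimodule is {\it finitely represented} if there are only finitely many indecomposable matrices up to isomorphism. For $\B={\rm mod}\,k$ these are exactly the finitely spaced modules over $\A$.

Put $A=\bigoplus\A(a,a')$ and $B=\bigoplus\B(b,b')$, and write $a,b$ also for the idempotents $1_a,1_b$. We identify $M$ with the $A$-$B$-bimodule $\bigoplus M(b,a)$, so that $M(b,a)=aMb$. It is {\it faithful} if it is faithful over both $A$ and $B$.

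A {\it basis} of $(M,\A,\B)$ consists of bases of the spaces $aMb$ ({\it basis vectors}) and bases of the spaces $a'(\rad A)a$ and $b'(\rad B)b$ ({\it basis morphisms}). We regard morphisms as operators on $M$, written as matrices with respect to the basis vectors. The basis is {\it scalarly multiplicative} if:

a) every basis morphism is {\it thin}: the set of positions of its nonzero entries is minimal among those of nonzero morphisms of the same aggregate;

b) every basis morphism sends each basis vector to a multiple of a basis vector;

c) no basis morphism sends two basis vectors to nonzero multiples of the same one.

It is {\it multiplicative} if, in addition, all nonzero entries of the basis morphisms equal 1. The {\it rank} of $f\in A$ is the number of indecomposable summands of the $B$-module $fM$, and symmetrically for $g\in B$. For $\B={\rm mod}\,k$ this is the usual rank. The rank of a basis is the largest rank of its morphisms.

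{\bf Theorem.} {\it If $\chr k\ne2,3,5$, then every faithful finitely represented bimodule has a multiplicative basis of rank $\le2$. If $\chr k=2$, then there is a faithful finitely represented bimodule that has not even a scalarly multiplicative basis.}

In particular, for $\chr k\neq 2,3,5$ there are only finitely many faithful finitely represented bimodules of each dimension. In these characteristics the case $\B={\rm mod}\,k$ is the theorem of \cite{RS}, and the case $A=M=B$ gives the multiplicative bases of \cite{BGRS}; see the remarks in Section 4. Our proof uses neither of these results. Both of them hold in every characteristic. For general bimodules, we leave the characteristics 3 and 5 open.

We first show that a module category attached to $M$ is a mesh category. This gives a grading of $M$ and shows that $M$ is defined over the prime field. We then show that finite type survives graded deformations. A parameter that could not be normalized would deform to a transcendental one, which is impossible.
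\bigskip

{\bf 1. The category of adjusted modules.}

In Sections 1--4 we assume that $\chr k\ne2,3,5$ and that $M$ is faithful. Put
$$T=\begin{pmatrix}A&M\\0&B\end{pmatrix}.$$
Modules are left modules of finite dimension, and $D$ is the duality over the ground field. Following \cite{PS}, we call a $T$-module $x=x_A\oplus x_B$ {\it adjusted} if $Mx_B=x_A$ and $Mv\ne0$ for all nonzero $v\in x_B$.

The first condition passes to quotients, the second to submodules, and both to extensions. So the category $\cS$ of adjusted modules is closed under summands, images and extensions. The functor $D$ interchanges the two conditions and the roles of $A$ and $B$. Since $M$ is faithful, the modules $P_b=Tb$ and $I_a=D(aT)$ are adjusted.

{\bf Proposition 1.} {\it If $\cS$ has only finitely many indecomposables, then the full subcategory formed by their representatives is isomorphic to the mesh category of a translation quiver.}

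The first lemma shows that this applies to our bimodules.

{\bf Lemma 1.} {\it If $M$ is finitely represented, then $\cS$ has only finitely many indecomposables.}

{\bf Proof.} Write a matrix as $h=(h_{ij})$ with $h_{ij}\in a_iMb_j$, and put $Q=\bigoplus Bb_j$. The rows of $h$ generate an $A$-submodule $U$ of $M\otimes_BQ=\bigoplus Mb_j$. Then
$$x_A=(M\otimes_BQ)/U,\qquad x_B=Q/\{v\in Q: M\otimes v\subset U\}$$
is an adjusted module. The construction respects isomorphism and direct sums. It yields every adjusted module $x$: choose a surjection $Q\to x_B$ and take generators of the kernel of $M\otimes_BQ\to x_A$ as rows. The lemma follows by the Krull--Schmidt theorem.

For the rest of this section, $\cS$ has finitely many indecomposables. Hence each indecomposable $x$ has a minimal right almost split morphism $p:e\to x$ in $\cS$.

{\bf Lemma 2.} {\it Either $p$ is injective on $e_B$, and hence is a monomorphism in $\cS$, or $p$ belongs to an exact sequence $0\to\tau x\to e\to x\to0$ that is almost split in $\cS$.}

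{\bf Proof.} Put $z_B=e_B\cap\ker p$ and $z_A=Mz_B$, and suppose that $z\ne0$. Both $z$ and $e/z$ are adjusted, the latter because $(e/z)_B$ embeds in $x_B$. If $e/z\to x$ were not a split epimorphism, it would factor through $p$. We would get a noninvertible $u\in\End e$ with $pu=p$, against minimality. So it splits. Its kernel is adjusted and has zero $B$-part, hence is zero. Thus $0\to z\to e\to x\to0$ is exact.

Take the pushout along a morphism $u:z\to y$ of $\cS$. It lies in $\cS$. If it splits, then $u$ factors through $z\to e$. Otherwise its epimorphism factors through $p$. This gives $v:y\to z$ such that $vu$ is the restriction of an endomorphism of $e$ over $x$. By minimality, $vu$ is invertible. So $z\to e$ is left almost split, and Lemma 2 is proved.

By Lemma 2 and its dual, the quiver $\Gamma$ of irreducible morphisms of $\cS$ is a translation quiver, with $\tau x$ undefined in the first case. A vertex $x$ is {\it periodic} if $\tau^rx=x$ for some $r>0$.

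{\bf Lemma 3.} {\it $\Gamma$ has no loops or multiple arrows. Every component of the translation quiver formed by the periodic vertices is $\Z\Delta/G$, where $\Delta$ is a simply laced Dynkin diagram and $G$ is an admissible group of automorphisms.}

{\bf Proof.} An irreducible morphism factors through its image, so it is injective or surjective. Hence there are no loops. For multiple arrows we use Bautista's argument. Let there be two arrows $y\to x$. By duality we may assume that they are surjective. Then $\dim e_B\ge2\dim y_B>\dim x_B$, so $\tau x$ exists, and $\dim\tau x\ge2\dim y-\dim x>\dim y$. There are two arrows $\tau x\to y$, again surjective. Repetition gives indecomposables of unbounded dimension, which is impossible.

The second assertion holds for every finite connected stable translation quiver without loops and multiple arrows that has a positive subadditive function which is not additive \cite{Ri,HPR}. The dimension is subadditive on a periodic component. If it were additive, the component would contain all its predecessors in $\Gamma$. But every vertex is the end of a path from some $P_b$, and $\tau P_b$ is undefined. This proves Lemma 3.

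We write a path as its sequence of vertices. The {\it mesh category} $k(\Gamma)$ \cite{Ri,BG} is the path category modulo the elements $\mu_x=\sum_y(\tau x,y,x)$. It is graded by length. Put $W_n=\bigoplus_xk(\Gamma)(\tau x,x)_n$.

{\bf Lemma 4.} {\it Let $n\ge3$ and let $\ell$ be a linear form on $W_n$ such that
\begin{equation}\label{rot}
\ell(x_0,\dots,x_n)=-\ell(x_1,\dots,x_n,\tau^{-1}x_1)
\end{equation}
for all paths with $x_0=\tau x_n$, where the right side is $0$ if $\tau^{-1}x_1$ is undefined. Then $\ell=0$.}

{\bf Proof.} We refer to (\ref{rot}) as rotation. If $\ell$ is nonzero on a path, the path can be rotated forever, so all its vertices are periodic. We may therefore work in a component $\Z\Delta/G$ and lift $\ell$ to $\Z\Delta$.

Fix $g\in G$, put $\rho=g\tau^{-1}$, and consider the paths with $x_n=\rho x_0$. On them $\ell$ is $g$-invariant, respects the mesh relations, and satisfies (\ref{rot}) with $\rho x_1$ in place of $\tau^{-1}x_1$. Write the vertices of $\Z\Delta$ as $(i,p)$, where $p\in\Z$ has the parity of $i$ in the bipartite graph $\Delta$. The arrows are $(i,p)\to(j,p+1)$ for adjacent $i,j$. Then $\rho(i,p)=(\phi i,p+n)$ for an automorphism $\phi$ of $\Delta$.

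{\bf Case 1.} Let $n$ be odd. Then $\Delta=A_{2r}$ and $\phi$ is the reflection. After rotation, a path starts at one of the two middle vertices of $\Delta$. By the mesh relations it equals, up to sign, the path $w_p$ that starts at level $p$ and runs back and forth along the middle edge. We have $\ell(w_p)=-\ell(w_{p+1})$ and $gw_p=w_{p+n-2}$. Hence $2\ell(w_p)=0$.

{\bf Case 2.} Let $n$ be even. Rotating $n$ times shows that $\ell$ is $\rho$-invariant, hence $\tau$-invariant. So it depends only on the walk $(i_0,\dots,i_n)$ in $\Delta$, where $i_n=\phi i_0$. Change its sign on the walks with odd $i_0$. We get a form on the preprojective algebra $\Pi$ of $\Delta$, defined by the relations $\sum_j(i,j,i)=0$, such that
$$\ell(i_0,\dots,i_n)=\ell(i_1,\dots,i_n,\phi i_1).$$
If $\phi=1$, then $\ell$ vanishes on commutators. By the theorem of Malkin, Ostrik and Vybornov \cite{MOV}, for $\chr k\ne2,3,5$ the algebra $\Pi$ is spanned by commutators and trivial paths. Hence $\ell=0$.

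Let $\phi\ne1$, and let $c$ be the midpoint or the branch vertex of $\Delta$. Consider a closed walk inside an arm fixed by $\phi$, with $c$ allowed as a vertex. After rotation, a vertex nearest to $c$ is interior to the walk. A relation then either annihilates the walk or replaces this vertex by a more distant one. So $\ell$ vanishes on such walks.

All other walks can be rotated to start at $c$. They are then linear combinations of words of length $m=n/2\ge2$ in the loops $(c,j,c)$. The sum of these loops is zero, and the loop into an arm with $r$ vertices has zero $(r+1)$th power. For a loop $u$ and a word $v$ we have $\ell(uv)=\ell(v\,\phi u)$. Denote the loops by $\xi,\eta$ and, if there is a third one, $\zeta$, so that $\phi\xi=\eta$. There are four possibilities.

1) $\Delta=A_{2r+1}$. Here $\phi\xi=-\xi$, so $\ell(\xi^m)=-\ell(\xi^m)$.

2) $\Delta=D_r$ and $\phi^2=1$. As $\xi^2=\eta^2=0$, only the two alternating words in $\xi,\eta$ matter. For even $m$, rotation produces a square. For odd $m$, it interchanges the two words, and their sum is $-\zeta^m$, a walk in the fixed arm.

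3) $\Delta=D_4$ and $\phi^3=1$. Here $\xi^2=\eta^2=\xi\eta+\eta\xi=0$. Only $\xi\eta$ matters, and $\ell(\xi\eta)=\ell(\eta^2)=0$.

4) $\Delta=E_6$. Put $\omega=\xi-\eta$, so that $\phi\omega=-\omega$ and $\phi\zeta=\zeta$. The relations $\zeta^2=\xi^3=\eta^3=0$ give
$$\zeta\omega\zeta=-\omega^3,\qquad \omega^2\zeta+\omega\zeta\omega+\zeta\omega^2=0,$$
whence $\zeta\omega^3=0$ and $\zeta\omega^2\zeta=\omega^4$. So it suffices to consider words with at most one $\zeta$ and, after rotation, only $\omega^m$, $\zeta\omega$ and $\zeta\omega^2$. For the first two, rotation gives $\ell=-\ell$. Finally, $\ell(\zeta\omega^2)=\ell(\omega^2\zeta)=-\ell(\omega\zeta\omega)$, and the second relation gives $\ell(\zeta\omega^2)=0$.

This proves Lemma 4.

{\bf Proof of Proposition 1.} We correct the mesh relations one degree at a time, as is done for deformed preprojective and mesh algebras (see, for example, \cite{Bi}). For an arrow $\alpha:y\to x$, let $\sigma\alpha$ be the arrow $\tau x\to y$. Choose an irreducible morphism $\bar\alpha$ for each arrow. Whenever $\tau x$ exists, Lemma 2 gives
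$$\sum_{\alpha:y\to x}c_\alpha\,\bar\alpha\,\overline{\sigma\alpha}\in\rad^3,\qquad c_\alpha\ne0.$$

To make all $c_\alpha$ equal to 1 by rescaling, we must solve $c_\alpha=r_xs_\alpha s_{\sigma\alpha}$ in $k^*$. A homomorphism of tori is surjective if it is injective on characters. So consider an integer function $z$ on the arrows such that $z(\alpha)=0$ when $\sigma\alpha$ is undefined, the sum of $z$ over the arrows ending at any vertex is zero, and $z(\alpha)=-z(\sigma^{-1}\alpha)$, an undefined term being 0. We must show that $z=0$. The last condition shows that $z$ is supported on arrows between periodic vertices. On $\Z\Delta/G$ it defines a circulation on the tree $\Delta$, hence vanishes.

Now suppose that all $\bar\mu_x$ lie in $\rad^n$, where $n\ge3$. Modulo $\rad^{n+1}$, the family $(\bar\mu_x)$ is the image of an element of $W_n$. Take a path $(x_0,\dots,x_n)$ with $x_0=\tau x_n$, and add the morphism given by $(x_1,\dots,x_n)$ to the morphism chosen for the arrow $x_1\to x_n$. Modulo $\rad^{n+1}$, this changes the family by
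$$(x_0,\dots,x_n)+(x_1,\dots,x_n,\tau^{-1}x_1).$$
By Lemma 4 these elements span $W_n$. Products of two corrections lie in $\rad^{2n-2}\subset\rad^{n+1}$. So we can move all $\bar\mu_x$ into $\rad^{n+1}$. Since the radical is nilpotent, we eventually get $\bar\mu_x=0$.

We obtain a full functor from $k(\Gamma)$ onto the indecomposables of $\cS$. Let $w=\sum_\alpha\alpha w_\alpha$ be in its kernel, where $\alpha$ runs over the arrows ending at $x$. By Lemma 2, $\bar w_\alpha=\overline{\sigma\alpha}\,\bar v$ for some $v$, or all $\bar w_\alpha$ vanish if $\tau x$ is undefined. Subtracting $\mu_xv=0$, we may assume that all $w_\alpha$ are in the kernel. By iteration, $w$ lies in every power of the ideal generated by the arrows. Hence $w=0$, and Proposition 1 is proved.
\bigskip

{\bf 2. The grading and its deformations.}

In Sections 2--4 the bimodule $M$ is finitely represented. Gradings are by $\Z$, and $\Ext^1$ of graded modules is taken in the graded category. We use two facts from \cite{GG} about modules over a graded finite-dimensional algebra. A graded indecomposable module is indecomposable as an ungraded module, and its grading is unique up to isomorphism and shift.

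{\bf Lemma 5.} a) {\it The algebras $A,B$ and the bimodule $M$, together with the idempotents $a,b$, are defined over the prime field. This needs only that $\cS$ has finitely many indecomposables.}

b) {\it They have a grading in which the idempotents have degree $0$, the radicals of $A$ and $B$ are their parts of positive degree, and $\dim(aMb)_n\le1$ for all $a,b,n$.}

c) {\it The indecomposable graded adjusted modules can be assigned integer levels so that $\Ext^1(x,y)\ne0$ only if the level of $y$ is less than that of $x$.}

{\bf Proof.} We have
$$bBb'=\Hom(P_b,P_{b'}),\quad aAa'=\Hom(I_a,I_{a'}),\quad aMb=D\Hom(P_b,I_a),$$
and all products are given by composition and its duals. So Proposition 1 yields a) and the grading.

Let $h,h'\in(aMb)_n$ be nonzero and isomorphic as matrices, say $\xi h=h'\varphi$. Comparing the terms of degree $n$ shows that $h$ and $h'$ are proportional. As there are finitely many isoclasses, $\dim(aMb)_n\le1$.

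The formulas $bx=\Hom(P_b,x)$ and $ax=D\Hom(x,I_a)$ grade every indecomposable $x\in\cS$ as a $T$-module. A path of length $n$ then acts as a map of degree $n$. The indecomposable graded adjusted modules are the shifts of these $x$. Give level $-i$ to the module $x$ with all degrees raised by $i$. A nonzero nonisomorphism of degree 0 then raises the level.

Let $0\to y\to e\to x\to0$ be a nonsplit graded sequence. Choose an indecomposable summand $e'$ of $e$ with $y\to e'$ nonzero. Since the sequence does not split, $y\to e'$ is not invertible and $e'\to x$ is nonzero. This proves c).

Choose a nonzero vector in every nonzero space $(aMb)_n$. These vectors are called {\it points}; they are our basis vectors. A {\it morphism of type} $(a,a',n)$ is an element of $(a'Aa)_n$ with $n>0$, and similarly for $B$. By Lemma 5 b), such morphisms satisfy conditions b) and c) of the definition of a scalarly multiplicative basis.

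A {\it deformation} of $M$ consists of two finite families of $k[[\epsilon]]$-linear operators on $M[[\epsilon]]$, homogeneous of positive degree, with the following properties. Each operator $f$ of the first family has the form $a'fa$, and commutes with the idempotents $b$ and with the second family. The symmetric conditions hold for the second family. Modulo $\epsilon$, the two families together with the idempotents generate $A$ and $B$.

Let $K$ be an algebraic closure of $k((\epsilon))$. The two families and the idempotents generate $K$-algebras $A_K$ and $B_K$, over which $M_K=K\otimes M$ is a faithful graded bimodule. These algebras may have larger dimension than $A$ and $B$. Let $T_K$ be the corresponding triangular algebra.

{\bf Proposition 2.} {\it For every deformation, the points can be multiplied by elements of $K^*$ so that $A_K$ and $B_K$ are spanned by operators whose entries lie in $k$.}

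The next two lemmas are a graded analogue of the openness of finite type \cite{Ga}. The change of lattices in Lemma 6 follows Langton \cite{La}. Lemma 7 is a familiar argument of covering theory (compare \cite{DS}).

{\bf Lemma 6.} {\it Up to isomorphism and shift, there are only finitely many indecomposable graded adjusted $T_K$-modules.}

{\bf Proof.} Such a module $x$ is defined over a finite extension of $k((\epsilon))$, with valuation ring $R=k[[\pi]]$. We work over this extension. Define $A_R,B_R,M_R,T_R$ as above, with $R$ in place of $K$. The kernel of $T_R/\pi T_R\to T$ is spanned by the elements of $A_R/\pi A_R$ and $B_R/\pi B_R$ that annihilate $M$. They annihilate every adjusted module. So $T_R/\pi T_R$ and $T$ have the same adjusted modules, with the same extensions.

Call a graded $T_R$-lattice $L$ in $x$ {\it good} if $\bar L=L/\pi L$ is adjusted. Good lattices exist. Indeed, take a graded $B_R$-lattice $N$ in $x_B$ and put
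$$L_A=M_RN,\qquad L_B=\{v\in x_B:M_Rv\subset L_A\}.$$
Then $M_RL_B=L_A$, and $M_Rv\subset\pi L_A$ implies $v\in\pi L_B$. Choose a good $L$ for which the algebra of degree 0 endomorphisms of $\bar L$ has minimal dimension.

Suppose that $\bar L=y\oplus w$ with $w\ne0$, where $y$ is an indecomposable summand of least level. Then $\Ext^1(y,w)=0$. Write the action of $T_R$ in block form. If the block from $y$ to $w$ is divisible by $\pi^j$, then its leading coefficient is a derivation into $\Hom_k(y,w)$. This derivation is inner, so a change of basis congruent to 1 modulo $\pi^j$ makes the block divisible by $\pi^{j+1}$. In the limit we get an exact sequence of graded lattices $0\to Y\to L\to W\to0$ with $\bar Y=y$ and $\bar W=w$.

Its class in the finitely generated $R$-module $\Ext^1(W,Y)$ is nonzero, since $x$ is indecomposable. Write it as $\pi^j\eta$ with $\eta$ not divisible by $\pi$. The extension with class $\eta$ is another lattice in $x$. Its reduction is a nonsplit extension of $w$ by $y$, because a derivation that is inner modulo $\pi$ has a class divisible by $\pi$. This reduction is adjusted and has a smaller endomorphism algebra than $y\oplus w$. This contradicts the choice of $L$.

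So $\bar L$ is indecomposable, and $\Ext^1(\bar L,\bar L)=0$ by Lemma 5 c). The same successive changes of basis show that any two graded lattices with this reduction, taken over a common $R$, are isomorphic. Hence $\bar L$ determines $x$. There are finitely many choices for $\bar L$ up to shift, which proves Lemma 6.

{\bf Lemma 7.} {\it Every indecomposable adjusted $T_K$-module $x$ admits a grading.}

{\bf Proof.} Let $\hat x=x\otimes K[s,s^{-1}]$, graded by the powers of $s$, where $t\in(T_K)_n$ acts as $t\otimes s^n$. The submodule $x_N$ generated by all $x_Bs^i$ with $|i|\le N$ is finite-dimensional, graded and adjusted. It agrees with $\hat x$ in the degrees $|i|\le N-d$, where $d$ bounds the absolute values of the degrees in $T_K$.

Take an indecomposable graded summand $y$ of $x_N$ with nonzero part of degree 0. By Lemma 6, its degrees are bounded independently of $N$. So for large $N$ the projection $x_N\to y$ extends by zero to a homomorphism $\rho:\hat x\to y$.

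Define $i:y\to x$ by setting $s=1$, and $r:x\to y$ by $r(v)=\sum_j\rho(vs^j)$. Both maps are $T_K$-linear. The degree 0 component of $ri$ is the identity. Its other components are nilpotent, so they lie in the radical of the local algebra $\End y$. Hence $ri$ is invertible and $x\simeq y$. This proves Lemma 7.

{\bf Proof of Proposition 2.} By Lemmas 6 and 7, we may apply Lemma 5 a) over $K$. It gives a $k$-form $(A',M',B')$ of $(A_K,M_K,B_K)$. Let $H$ be the algebraic group over $k$ of linear automorphisms of $M'$ that commute with the idempotents and normalize $A'$ and $B'$. The grading of $M_K$ is a one-parameter subgroup of $H$ over $K$.

Since $k$ is algebraically closed, this subgroup is conjugate under $H(K)$ into a maximal torus defined over $k$. After moving the $k$-form by an element of $H(K)$, we may thus assume that every line $(aM_Kb)_n$ is spanned by a vector of $M'$. These vectors are the required multiples of the points.
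\bigskip

{\bf 3. Prime and double morphisms.}

In this section we prove the following statement. The notions of prime, double, short and long morphisms, defined below, are adapted from \cite{RS}.

{\bf Proposition 3.} {\it The points, together with a set of prime and double morphisms that includes all long doubles up to scalars, form a scalarly multiplicative basis of rank $\le2$.}

For points $m,m'$, write $m<_Am'$ if $m'\in(\rad A)m$, and $m<_Bm'$ if $m'\in m(\rad B)$. These are partial orders. Everything stated for $A$ below has a symmetric version for $B$. The first lemma is a form of the cleaving method of \cite{BGRS}.

{\bf Lemma 8.} a) {\it No space $aM$ contains four pairwise $B$-incomparable points.}

b) {\it There is no cyclic sequence of points $u_1,\dots,u_{2r}$, $r\ge2$, in which neighbours are alternately $A$-incomparable points of some $Mb$ and $B$-incomparable points of some $aM$.}

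c) {\it Let $m_i\in(aMb_i)_{p_i}$ and $m'_i\in(a'Mb_i)_{p_i+n}$, $1\le i\le r$, $n>0$, be two families of pairwise $B$-incomparable points. Then the vectors $(\lambda_i)$ defined by $fm_i=\lambda_im_i'$, $f\in(a'Aa)_n$, form a subspace $P\subset k^r$ of dimension $\ge r-1$.}

{\bf Proof.} The group ${\rm Aut}\,X\times{\rm Aut}\,Y$ has finitely many orbits on $M(Y,X)$. The stabilizer of $h$ is open in the linear space $\End(Y,h,X)$, so the tangent space to the orbit consists of all $\xi h-h\varphi$. Every linear subspace $Z\subset M(Y,X)$ has a dense open subset that lies in one orbit. Hence $Z$ lies in this tangent space for some $h\in Z$.

In each case we take for $Z$ the matrices that have multiples of prescribed points in prescribed positions and zeros elsewhere. We count the parameters of $(\xi,\varphi)$ that contribute to the coordinates of $\xi h-h\varphi$ along $Z$. We subtract one, because the pair of identities contributes zero. By incomparability, a morphism between two different columns never contributes.

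For a), take two rows and four columns, both entries of the $j$th column being multiples of the $j$th point. Only the scalar parts of the four entries of $\xi$ and of the diagonal entries of $\varphi$ contribute. This gives $8\le4+4-1$, which is false.

For b), arrange the points in an $r\times r$ matrix, with two neighbours in each row and each column. Only the scalar parts of the diagonal entries of $\xi$ and $\varphi$ contribute. This gives $2r\le2r-1$.

For c), take the rows $(m_i)$ and $(m_i')$. Besides the $r+2$ diagonal scalars, only the degree $n$ part of the entry $a\to a'$ of $\xi$ contributes. So $2r\le r+2+\dim P-1$. Lemma 8 is proved.

An {\it $A$-link} is a pair of points $m<_Am'$. Its type is the type of a morphism that sends $m$ to $m'$. It is {\it short} if no point lies strictly between $m$ and $m'$ in this order.

If $f\in A$ and $g\in B$ are morphisms of some types and $fmg\ne0$, then the points proportional to $m,fm,mg,fmg$ form a {\it square} with initial corner $m$. Its sides are two $A$-links and two $B$-links. The equivalence classes of links generated by being opposite sides of a square are called {\it strips}. All links of a strip have the same type. The {\it restriction} $f|_s$ of an operator to a strip $s$ is obtained by replacing with zeros all its entries outside $s$.

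{\bf Lemma 9.} a) {\it Two distinct $A$-links of the same type are opposite sides of a square if and only if their ends are $B$-comparable. They are also opposite sides if their origins are $B$-comparable.}

b) {\it If one link of a strip is short, then all its links are short.}

c) {\it For an operator of the type of an $A$-strip $s$ that commutes with $B$, the entries on $s$ are all zero or all nonzero. The restrictions of such operators to $s$ are the multiples of one operator $e_s$.}

d) {\it If $s$ is an $A$-strip and $s'$ is a $B$-strip, then $e_s$ commutes with $e_{s'}$.}

{\bf Proof.} a) Let the links be $(m,m')$ and $(m_1,m_1')$. If $m_1=mg$ and $fm_1=m_1'$, then $fmg\ne0$. If $m_1'=m'g$ and $m'=fm$, then again $fmg\ne0$. In both cases Lemma 5 b) identifies the corners of the square with the given points. The converse is clear.

b) Let $m'g\ne0$. If $u$ lies between $m$ and $m'$, then $ug$ is nonzero and lies between $mg$ and $m'g$. Conversely, if $f'f(mg)=m'g$, then $f'fm$ is a nonzero multiple of $m'$.

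c) The equation $f(mg)=(fm)g$ relates the entries of $f$ on opposite sides of a square by a nonzero factor that does not depend on $f$.

d) Write $e_s=f|_s$ and $e_{s'}=g|_{s'}$. Both composites send $m$ to $fmg$ if $m$ is the initial corner of a square with sides in $s$ and $s'$. Otherwise both send it to 0. This proves Lemma 9.

Lemma 9 does not use finite type, so it also holds for deformed bimodules. By a), the strips depend only on the two orders.

Consider a nonzero space $L=(a'Aa)_n$ with $n>0$. It lies in $\bigoplus ke_s$, where $s$ runs over the strips of its type, and no coordinate vanishes on it. Choose a link $(m_i,m_i')$ in each of these strips. By Lemma 9 a), the $m_i$ are pairwise $B$-incomparable, and so are the $m_i'$. By Lemma 8, there are at most three strips, and $L$ has codimension $\le1$.

So $L$ is either the whole sum or a hyperplane whose equation involves two or three coordinates. In the last case we call $L$ {\it weak}. A thin element of $L$ is supported on one strip (a {\it prime}) or on two strips (a {\it double}). Up to scalars, a space that is not weak has at most one double, and its thin elements form a basis. A weak space has no primes and three doubles, any two of which form a basis.

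A {\it product subspace} of $L$ is a space $L_2L_1$, where $L_1=(a''Aa)_p$, $L_2=(a'Aa'')_{n-p}$ and $0<p<n$. These subspaces span $L\cap\rad^2A$. A double is {\it long} if some product subspace is nonzero on both of its strips. Otherwise it is {\it short}.

{\bf Lemma 10.} {\it If $L$ is weak, then every nonzero product subspace of $L$ is spanned by a double, and at most two of the three doubles are long.}

{\bf Proof.} If $L_2L_1$ is nonzero on the $i$th strip, there is an intermediate point $u_i\in L_1m_i$ with $m_i'\in L_2u_i$. These points are pairwise $B$-incomparable, by Lemma 9 a) applied to the links $(u_i,m_i')$.

Suppose that $u_1,u_2,u_3$ all exist. Let $P_1,P_2,P\subset k^3$ be the spaces of entries of $L_1,L_2,L$ on the links $(m_i,u_i)$, $(u_i,m_i')$, $(m_i,m_i')$ respectively. Then $P_2P_1\subset P$ for the coordinatewise product, and $\dim P_1,\dim P_2\ge2$ by Lemma 8 c). After rescaling coordinates, $P_1$ and $P_2$ both contain $(1,1,1)$. Hence $P_1=P_2=P$ is a two-dimensional subalgebra with unit. Such a subalgebra is defined by the equality of two coordinates, so $L$ is not weak. This proves the first assertion.

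Suppose that all three doubles are long. For each pair $\{i,j\}$, choose a product subspace spanned by the corresponding double, with intermediate points $u_i^{ij}$ and $u_j^{ij}$. Then $u_1^{12}$ and $u_1^{13}$ are $A$-incomparable. Indeed, let $u_1^{13}=eu_1^{12}$ with $e$ homogeneous, and choose homogeneous $f,f'$ with $fm_1=u_1^{12}$ and $f'u_1^{13}=m_1'$. Then $(f'e)f=f'(ef)$ is a nonzero element of two product subspaces that are spanned by different doubles.

By symmetry, $u_1^{12},u_2^{12},u_2^{23},u_3^{23},u_3^{13},u_1^{13}$ is a cyclic sequence excluded by Lemma 8 b). This proves Lemma 10.

{\bf Proof of Proposition 3.} In a space that is not weak, take all thin elements up to scalars. In a weak space, take two doubles including all the long ones, as Lemma 10 allows. This is a scalarly multiplicative basis.

The ends of the links of an $A$-strip span a $B$-submodule. A graded summand of it is spanned by points, and the ends of opposite sides of a square lie in the same summand. So this submodule is indecomposable. Hence primes have rank 1 and doubles have rank 2. This proves Proposition 3.

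Note that the primes and the short doubles of this basis, together with the idempotents, generate $A$ and $B$. Indeed, a long double differs from an element of $\rad^2$ by at most a multiple of a prime.
\bigskip

{\bf 4. Removal of the parameters.}

The following proposition completes the proof of the first assertion of the Theorem.

{\bf Proposition 4.} {\it The basis of Proposition 3 becomes multiplicative after its vectors and morphisms are multiplied by suitable nonzero scalars.}

Let $\F$ be a finite family of operators on $M$. Regard each nonzero entry of each member as an arrow between two points. In analogy with \cite{RS}, a {\it weight function} is an integer function $z$ on these arrows such that:

a) the sum of $z$ over the arrows of each member of $\F$ is zero;

b) at each point, the sums of $z$ over the incoming and the outgoing arrows are equal.

Let $z(\F)$ be the product of all the entries, each raised to the power given by $z$. Rescalings of the points and of the members of $\F$ act on the entries through a subtorus, and the weight functions are exactly the characters trivial on it. Therefore {\it all entries can be made equal to $1$ if and only if $z(\F)=1$ for every weight function $z$.}

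For an integer function $\gamma$ on the arrows, let $\F^\gamma$ be obtained by multiplying the entries by $(1+\epsilon)^\gamma$. Let $\langle z,\gamma\rangle$ be the sum of the products $z\gamma$ over all arrows.

{\bf Lemma 11.} {\it Suppose that there is a deformation in which every member of $\F^\gamma$ is either a thin morphism or the restriction of a morphism to a strip. Then $\langle z,\gamma\rangle=0$ for every weight function $z$.}

{\bf Proof.} Rescale the points as in Proposition 2. The morphisms whose entries lie in a given set of positions then form a space defined over $k$. For the positions of a thin morphism, this space is a line. The restrictions of the morphisms to a strip also form a line defined over $k$, by Lemma 9 c). So every member of $\F^\gamma$ becomes proportional to a matrix over $k$. Hence
$$z(\F^\gamma)=z(\F)(1+\epsilon)^{\langle z,\gamma\rangle}\in k,$$
which forces $\langle z,\gamma\rangle=0$.

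Let $\F_0$ be the family of the operators $e_s$, where $s$ runs over the short strips of $A$ and of $B$. Its arrows are the short links, with $A$-links and $B$-links counted separately. Let $\mathcal X$ be the group of $k^*$-valued functions $c$ on them such that
\begin{equation}\label{sq}
c(m,m')\,c(m',u)=c(m,m'')\,c(m'',u)
\end{equation}
for every square $m,m',m'',u$ with short sides. By Lemma 9 d), the entries of $\F_0$ form an element of $\mathcal X$.

{\bf Lemma 12.} {\it The group $\mathcal X$ is a torus.}

{\bf Proof.} For a point $m$, define a bipartite graph whose vertices are the short $A$-links and $B$-links starting at $m$. Join two of them if they are sides of a square with initial corner $m$. The other two sides of such a square are short by Lemma 9 b).

If two of these squares share a side $(m,m')$, their final corners are the ends of distinct short links from $m'$, so they are incomparable. Thus the final corners along a cycle of the graph would form a sequence excluded by Lemma 8 b). Hence the graph is a forest.

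Equation (\ref{sq}) expresses the ratio of the values of $c$ at two adjacent vertices through links that start in higher degree. By descending induction on the degree, $c$ is freely and uniquely determined by its value at one vertex of each component of each of these forests. This proves Lemma 12.

{\bf Lemma 13.} {\it After rescaling, all nonzero entries of all operators $e_s$ equal $1$.}

{\bf Proof.} Let $\gamma$ be a one-parameter subgroup of $\mathcal X$, regarded as an integer function on the short links. Denote the members of $\F_0^\gamma$ by $e_s(\epsilon)$. By (\ref{sq}), those belonging to $A$ commute with those belonging to $B$. The two algebras that they generate over $K$ define the same orders on the points as $A$ and $B$, hence the same strips.

For a strip $s$ that is not short, refine one of its links to a chain of short links. By Lemma 9 c), the product of the corresponding members of $\F_0$ restricts on $s$ to a nonzero multiple of $e_s$. Define $e_s(\epsilon)$ as the restriction to $s$ of the deformed product, multiplied by a constant so that $e_s(0)=e_s$. By Lemma 9 d), applied to the two algebras above, all $e_s(\epsilon)$ belonging to $A$ commute with all those belonging to $B$.

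Now replace each $e_s$ by $e_s(\epsilon)$ in all basis morphisms. This is a deformation with the same strips, and the members of $\F_0^\gamma$ are restrictions of its morphisms to strips. By Lemma 11, $\langle z,\gamma\rangle=0$ for every weight function $z$. Since $\mathcal X$ is a torus and $\gamma$ was arbitrary, the character $z$ is trivial on $\mathcal X$. In particular, $z(\F_0)=1$.

So all entries of $\F_0$ can be made equal to 1. The remaining $e_s$ are proportional to restrictions of products of members of $\F_0$. This proves Lemma 13.

{\bf Proof of Proposition 4.} List the short doubles of the basis, from both $A$ and $B$, as $f_1,\dots,f_q$ in order of nondecreasing degree. Put $\F_i=\F_0\cup\{f_1,\dots,f_i\}$. We show by induction that all entries of $\F_i$ can be made equal to 1. The case $i=0$ is Lemma 13.

Suppose that this has been done for $\F_{i-1}$. As in Lemma 13, we may take all $e_s$ with entries 0 and 1, and $f_i=e_s+\lambda e_{s'}$. In the generating set formed by the primes and $f_1,\dots,f_q$, replace $f_i$ by
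$$f_i(\epsilon)=e_s+\lambda(1+\epsilon)e_{s'}.$$
By Lemma 9 d), this is a deformation, and it has the same strips. Among the spaces of morphisms of degree $\le\deg f_i$, only the space $L$ containing $f_i$ can change. It becomes the span of $f_i(\epsilon)$, of the other generators in $L$, and of the old product subspaces of $L$.

If $L$ is not weak, all these elements except $f_i(\epsilon)$ vanish on $s$ and $s'$, because $f_i$ is short. If $L$ is weak, then by Lemma 10 and the choice of the basis they are multiples of one other double, so the new space is again weak. In both cases $f_1,\dots,f_{i-1},f_i(\epsilon)$ are thin in the deformation.

Let $\gamma$ be 1 on the entries of $f_i$ that lie in $s'$, and 0 on all other arrows of $\F_i$. By Lemma 11, $z(\F_i)=\lambda^{\langle z,\gamma\rangle}=1$ for every weight function $z$. This completes the induction.

Now all primes and all short doubles of the basis have entries 0 and 1. We treat the long doubles by induction on the degree. Such a double is proportional to the restriction, to its two strips, of a product of two basis morphisms of lower degree. In a space that is not weak this follows from the equation of the hyperplane, and in a weak space from Lemma 10. The product again has entries 0 and 1. This proves Proposition 4.

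{\bf Remarks.} 1) In \cite{RS}, thinness means that a morphism is not the sum of two morphisms of smaller rank. For $\B={\rm mod}\,k$ our doubles have this property too. Let a double $f$ send $m_1,m_2$ to $m_1',m_2'$, with $\deg m_1<\deg m_2$. If $f$ is the sum of two morphisms of rank 1, both are supported on this $2\times2$ block, and one of them has a nonzero multiple of $f$ as a homogeneous component. Having rank 1, it also has a nonzero component $e$ that sends only $m_2$ to a multiple of $m_1'$. Since $aM$ is uniserial over $aAa$ (\cite{GR}, Section 4.7), $m_2=um_1$ with $u$ homogeneous. Then $eu$ is supported on the single entry $m_1\to m_1'$, contrary to the thinness of $f$.

2) Let $A=M=B$ be a basic representation-finite algebra. The matrices are the morphisms between projective modules, so $M$ is finitely represented. In a multiplicative basis, choose a basis vector $u$ that is invertible in $aMa$. Then $u$ and the nonzero products $fu$ with basis morphisms $f$ exhaust the basis of $Ma$, by counting dimensions. Hence a product of basis morphisms of $A$ is a basis morphism or zero. This is the existence theorem of \cite{BGRS} for $\chr k\ne2,3,5$.

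3) The characteristic enters only through Lemma 4. The primes 3 and 5 matter there only for periodic components of types $E_6,E_7,E_8$.
\bigskip

{\bf 5. A counterexample in characteristic 2.}

The second assertion of the Theorem is contained in the following proposition.

{\bf Proposition 5.} {\it Let $M=B=k[t]/(t^4)$ and $A=k+ks\subset B$, where $s=t^2+t^3$. The faithful bimodule $M$ is finitely represented. If $\chr k=2$, it has no scalarly multiplicative basis.}

{\bf Proof.} Suppose that there is such a basis. Some basis vector $m$ is a unit, and some basis morphism $u$ generates $\rad B$. Up to scalars, the basis vectors are then $m,mu,mu^2,mu^3$. Since $sm$ is proportional to one of them, $s\in ku^2$. But in characteristic 2 the square of every element of $\rad B$ lies in $kt^2$. This is a contradiction.

It remains to prove that the type is finite. Up to zero rows, a matrix is determined by the $A$-submodule $U$ that its rows generate in a free $B$-module $F$. So we must show that there are finitely many indecomposable pairs $(F,U)$.

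In $\bar F=F/sF$, let $U_1$ be the image of $U$, and let $U_2=\{\bar v:sv\in U\}$. Then $U_1\subset U_2\subset\bar F$ is a representation of the quiver $1\to2\to3$ with a loop $t$ at $3$ and the relation $t^2=0$. This is a string algebra in which every string contains $t$ at most once. So there are no bands, and every representation is a direct sum of string modules \cite{BR}. Hence $F$ has a $B$-basis $\{e\}$ such that $U_1$ and $U_2$ are spanned by the images of some of the vectors $e,te$.

Accordingly, split the $k$-span of all $e,te$ as $W=W_1\oplus W_2\oplus W_3$, where $W_1$ maps onto $U_1$ and $W_1\oplus W_2$ onto $U_2$. Then $F=W\oplus sW$ and
$$U=\{w+s\theta w:w\in W_1\}\oplus s(W_1\oplus W_2)$$
for a linear map $\theta:W_1\to W_3$. Let $V_{ij}$ be spanned by the basis vectors with $e\in W_i$ and $te\in W_j$. We simplify $\theta$ by substitutions in the basis.

A. For $e\in V_{i1}$ and $v\in V_{3j}$ with $j\le i$, the substitution $e\mapsto e+tv$ keeps the basis adapted to $U_1$ and $U_2$. Computing modulo $t^3F$, we see that it subtracts $v$ from the $V_{3j}$-component of $\theta(te)$. It preserves all other components of the vectors $\theta(te')$ in $V_{31}\oplus V_{32}\oplus V_{33}$. We remove all the components that can be removed in this way.

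B. For $w\in W$, the substitution $e\mapsto e+sw$ subtracts from $\theta(e)$ and $\theta(te)$, where these are defined, the $W_3$-components of $w$ and $tw$. We use it first to make $\theta(e)=0$ for all $e\in W_1$. We then remove the components of $\theta(te)$ in $tV_{i3}$, which is possible unless $e\in V_{11}$ and $i=3$.

The only nonzero values of $\theta$ are now
$$\theta(te)=\alpha e+\gamma e+t\delta e\quad(e\in V_{11}),\qquad\theta(te)=\beta e\quad(e\in V_{21}),$$
where $\alpha,\delta:V_{11}\to V_{33}$, $\gamma:V_{11}\to V_{32}$ and $\beta:V_{21}\to V_{33}$.

C. Adding vectors of $V_{11}$ to those of $V_{21}$, and vectors of $V_{32}$ to those of $V_{33}$, replaces $\beta$ by $\beta+\alpha\varphi$ and $\gamma$ by $\gamma-\psi\alpha$ for arbitrary linear maps $\varphi,\psi$. Steps A and B restore the above form without changing $\alpha,\beta,\gamma$. So we may assume that $\im\alpha\cap\im\beta=0$ and $\ker\alpha+\ker\gamma=V_{11}$.

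D. Let $\varphi$ map $V_{11}$ to $V_{11}$ or to $V_{21}$. The substitution $e\mapsto e+t\varphi e+s\theta(t\varphi e)$ on $V_{11}$ subtracts $\alpha\varphi$ or $\beta\varphi$, respectively, from $\delta$. Let $\psi$ map $V_{33}$ or $V_{32}$ to $V_{33}$. The substitution $v\mapsto v+t\psi v$, followed by step B on $V_{21}$, subtracts $\psi\alpha$ or $\psi\gamma$, respectively, from $\delta$. None of these substitutions changes $\alpha,\beta,\gamma$. Thus $\delta$ may be replaced by any map that induces the same map
$$\ker\alpha\cap\ker\gamma\to V_{33}/(\im\alpha+\im\beta).$$

We can now choose $\delta$ and bases of the $V_{ij}$ so that every basis vector is involved in at most one nonzero entry of $\alpha,\beta,\gamma,\delta$ taken together, and this entry equals 1. Hence $(F,U)$ is a direct sum of copies of nine pairs of rank 1, one for each $V_{ij}$, and of four pairs of rank 2, one for each of $\alpha,\beta,\gamma,\delta$. This proves Proposition 5 and the Theorem.

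\end{document}
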